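\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}

\title{A Short Proof of the Link between Divisor Methods and $k$-Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{stationary divisor method} apportions seats by scaling populations and rounding them at a threshold $\delta\in[0,1]$. How often can the outcome change as $\delta$ moves from $0$ to $1$? Cembrano, Correa, Schmidt-Kraepelin, Tsigonias-Dimitriadis, and Verdugo showed that the worst case for $n$ states has the same order as the worst-case complexity of a $k$-level in an arrangement of $n$ lines.

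We give a short, self-contained proof of their theorem, with explicit constants. The upper bound rests on the fact that no state loses more than one seat when $\delta$ increases. The lower bound rests on a closed formula that turns lines into populations.
\end{abstract}

\section{Introduction}

The methods of Adams, Webster, and Jefferson have figured in debates on the apportionment of the US House of Representatives since its early decades. All three multiply the populations of the states by a common factor and round the results, choosing the factor so that the house is exactly filled. They differ only in the threshold at which a fractional part is rounded up, which is $0$, $1/2$, and $1$, respectively. Allowing any threshold $\delta\in[0,1]$ gives the stationary divisor methods.

To measure how much the choice of $\delta$ matters, \citet{CCSTV} counted the \emph{breaking points} of an instance, the thresholds at which its outcome changes. Their main theorem says that this count is governed by the complexity of $k$-levels in line arrangements, whose order of growth is a well-known open problem. The purpose of this paper is to prove that theorem in a simpler way.

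\subsection{Our Contribution and Techniques}

We show as Theorem~\ref{thm:main} that the maximum number of breaking points in $(0,1)$ for $n$ states lies between $L(n)/2$ and $16L(n)$, where $L(n)$ is the maximum complexity of a level of $n$ lines. No restriction is placed on the house size, and ties and equal populations are allowed. The proof uses no result from the literature.

Like the original proof, ours represents each potential seat by a line. In Section~\ref{sec:connection}, however, we work with the \emph{sum} of the lowest lines instead of the level. This sum is concave and its corners are exactly the breaking points, even in degenerate instances. We thus avoid the analysis of ties that the original proof needs to match breaking points with vertices.

For the upper bound, the original proof reduces the number of lines by a potential argument that follows a growing set of fixed lines along $[0,1]$. In Section~\ref{sec:upper}, one chain of inequalities takes its place. It confines every outcome between the Adams outcome minus one seat per state and the Jefferson outcome plus one seat per state, which leaves only $2n$ seats undecided.

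For the lower bound, the original proof first brings the arrangement into a normal form and then shows, by cases, that only one line per state meets the level. In Section~\ref{sec:lower}, we assign to the line $a\delta+b$ a state of population $N^2-aN-b$, for a large integer $N$, and verify the construction with one identity.

Our proof also covers two points that the original leaves open.\footnote{All comparisons and statement numbers refer to the arXiv version of \citet{CCSTV}.} First, its reduction turns a bound $\calO(g(m))$ for $m$ lines into a bound $\calO(g(2n-1))$ for $n$ states, whereas the theorem asserts $\calO(g(n))$ for arbitrary $g$. Lemma~\ref{lem:geometry}(ii) supplies this step, and serves no other purpose. Second, its normal form (Lemma~1 there) scales the intercepts, and with them the abscissae of the vertices, without checking that these stay in $[0,1]$. Our construction keeps them in place up to an arbitrarily small error.

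\subsection{Related Work}

The closest work is \citet{CCSTV}. Besides the theorem, we take from it the lines $\ell_{i,t}$, the plan of discarding all but about $2n$ of them, the plan of encoding each line of an arrangement by one seat of one state, and the use of two consecutive values of $k$ in Lemma~\ref{lem:geometry}(i).

General background on divisor methods can be found in \citet{BY}. It is classical that these methods minimize a sum of seat costs; see \citet{IK} and the recent account of \citet{KNI}. \citet{MOP} proved that raising $\delta$ moves seats toward larger states in the sense of majorization. \citet{JOW} counted the orders in which stationary methods award seats, and showed that the Adams order is the Jefferson order preceded by one seat for each state. The shift behind their result also drives our Lemma~\ref{lem:oneseat}.

On the geometric side, we refer to \citet{Mat} for levels and $k$-sets. Viewing the $k$ lowest lines as the solution of a parametric minimization problem is standard; see \citet{Epp}. We claim no novelty for the two facts in Lemma~\ref{lem:geometry}. The second also follows, with another constant, from the cutting lemma \citep{Mat}, but we give a direct count. \citet{Dey} proved that $L(n)=\calO(n^{4/3})$, and \citet{Toth} that $L(n)\ge ne^{\Omega(\sqrt{\ln n})}$. A recent preprint \citep{OAI} announces a bound of $\calO(n^{4/3-\varepsilon})$ for the closely related number of halving lines; we do not use it.

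\section{Preliminaries}\label{sec:prelims}

Let $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, and $[n]=\{1,\ldots,n\}$. An \emph{instance} with $n$ states consists of populations $p\in\NN^n$ and a house size $H\in\NN$. For $\delta\in[0,1]$, the \emph{outcome} $f(p,H;\delta)$ is the set of all $x\in\NN_0^n$ with $\sum_i x_i=H$ for which some $\lambda>0$ satisfies
\begin{equation}\label{eq:divisor}
 x_i-1+\delta\le\lambda p_i\le x_i+\delta\qquad\text{for every } i\in[n].
\end{equation}
The \emph{breaking points} $0=\tau_0<\tau_1<\dots<\tau_B=1$ are obtained by letting $\tau_j$ be the largest $\tau\le1$ such that the outcome is constant on $(\tau_{j-1},\tau)$. We call those in $(0,1)$ \emph{interior}, and write $\beta(n)$ for their maximum number over all instances with $n$ states.

A \emph{line} is an affine function of $\delta\in\RR$. Given an arrangement of $m$ distinct lines, let $v_1(\delta)\le\dots\le v_m(\delta)$ be their values at $\delta$. For $0\le k<m$, the \emph{$k$-level} is the graph of $v_{k+1}$, that is, the closure of the edges lying strictly above exactly $k$ lines. Its \emph{complexity} is the number of its \emph{vertices}, the points on it that belong to two or more lines. We write $L(m)$ for the maximum complexity over all such arrangements and all $k$.

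\section{Counting the Breaking Points}\label{sec:main}

We first express both $\beta$ and $L$ through the corners of a concave function (Section~\ref{sec:connection}). We then prove the upper bound (Section~\ref{sec:upper}) and the lower bound (Section~\ref{sec:lower}).

\subsection{Connection to Sums of Lowest Lines}\label{sec:connection}

Let $\calA$ be a finite family of lines, with repetitions allowed, and let $0\le k\le|\calA|$. Define
\[
 \sigma(\delta)=\min\Big\{\sum_{\ell\in S}\ell(\delta)\;\Big|\; S\subseteq\calA,\ |S|=k\Big\}.
\]
A subfamily $S$ attaining this minimum is \emph{cheapest} at $\delta$. Equivalently, $|S|=k$ and no member of $S$ is strictly above a non-member at $\delta$. The function $\sigma$ is concave and piecewise linear, and we call the points where its slope changes the \emph{corners} of $(\calA,k)$. Let $K(m)$ be the maximum number of corners over all $k$ and all families of at most $m$ lines.

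\begin{lemma}\label{lem:corners}
For every open interval $I$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $I$ contains no corner if and only if the same subfamilies are cheapest at all points of $I$.
\item If $\calF\subseteq\calG\subseteq\calA$ and at each point of $I$ some cheapest $S$ satisfies $\calF\subseteq S\subseteq\calG$, then $(\calA,k)$ and $(\calG\setminus\calF,\,k-|\calF|)$ have the same corners in $I$.
\item A sufficiently small change of the coefficients of the lines does not decrease the number of corners in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If some $S$ is cheapest throughout $I$, then $\sigma$ is affine on $I$. Conversely, let $\sigma$ be affine on $I$. For every $S$ of size $k$, the function $\sum_{\ell\in S}\ell-\sigma$ is then affine and non-negative on the open interval $I$, so it vanishes everywhere or nowhere on $I$.

(ii) On $I$, the two minima differ by the affine function $\sum_{\ell\in\calF}\ell$.

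(iii) Surround the corners in $I$ by disjoint intervals $[a,b]\subset I$, each with a corner in its interior. Concavity gives $2\sigma\big(\frac{a+b}{2}\big)>\sigma(a)+\sigma(b)$. These finitely many strict inequalities survive a small change of the coefficients, and each of them forces a corner in $(a,b)$.
\end{proof}

In particular, $K(m)$ is attained by a \emph{generic} family: exactly $m$ lines, with rational coefficients and distinct slopes, whose $\binom m2$ crossings have distinct abscissae. Indeed, by (ii) we can add lines far above the others on a bounded interval containing all corners, and by (iii) we can then perturb.

\paragraph{Breaking points are corners.} For an instance $(p,H)$, let $\calL$ be the family of the lines
\[
 \ell_{i,t}(\delta)=\frac{t+\delta}{p_i}\qquad\text{for } i\in[n] \text{ and } t\in\{0,\ldots,H\},
\]
and take $k=H$. For $x\in\NN_0^n$ with $\sum_i x_i=H$, let $S_x=\{\ell_{i,t}\mid t<x_i\}$. As $\ell_{i,t}(\delta)$ is strictly increasing in $t$, every cheapest subfamily is of the form $S_x$. For $\delta\in(0,1)$, all lines are positive, and \eqref{eq:divisor} says that the members of $S_x$ have value at most $\lambda$ and all other lines have value at least $\lambda$. Hence $x\in f(p,H;\delta)$ if and only if $S_x$ is cheapest at $\delta$, and Lemma~\ref{lem:corners}(i) yields the following.

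\begin{obs}\label{obs:breaking}
The interior breaking points of $(p,H)$ are exactly the corners of $(\calL,H)$ in $(0,1)$.
\end{obs}

\paragraph{Corners and levels.} The next lemma concerns lines only. For part (i), the vertices of the $k$-level lie over the corners for $k$ and for $k+1$. For part (ii), we cut the plane into $16$ vertical slabs, in each of which at most $n$ lines matter. Both parts are proved in Appendix~\ref{app:geometry}.

\begin{lemma}\label{lem:geometry}
For every $n\ge2$, we have (i) $K(n)\le L(n)\le 2K(n)$ and (ii) $K(2n)\le16K(n)$.
\end{lemma}

We can now state the main result. Its second sentence is Theorem~1 of \citet{CCSTV}.

\begin{theorem}\label{thm:main}
For every $n\in\NN$,
\[
 \tfrac12L(n)\le\beta(n)\le16L(n).
\]
Consequently, for any functions $g,h\colon\NN\to\RR$ with $L(m)=\calO(g(m))$ and $L(m)=\Omega(h(m))$, every instance with $n$ states has $\calO(g(n))$ breaking points, and for every $n$ some instance with $n$ states has $\Omega(h(n))$ breaking points.
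\end{theorem}

Since $\beta(1)=L(1)=0$, we assume $n\ge2$ from now on. Then $L(n)\ge1$, so the two breaking points $0$ and $1$ do not affect the asymptotic bounds. By Lemma~\ref{lem:geometry}, it suffices to prove that
\[
 K(n)\le\beta(n)\le K(2n).
\]
Inserting the bounds of \citet{Dey} and \citet{Toth} recovers the estimates of \citet{CCSTV}.

\begin{corollary}
We have $ne^{\Omega(\sqrt{\ln n})}\le\beta(n)\le\calO(n^{4/3})$.
\end{corollary}

\subsection{Upper Bound on the Number of Breaking Points}\label{sec:upper}

A state may gain many seats as $\delta$ increases, but it cannot lose two.

\begin{lemma}\label{lem:oneseat}
Let $0\le\delta<\delta'\le1$. If $S_x$ is cheapest at $\delta$ and $S_y$ is cheapest at $\delta'$, then $x_i\le y_i+1$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
Suppose that $x_i\ge y_i+2$. Since $x$ and $y$ have the same sum, some state $j$ has $x_j\le y_j-1$. Then
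\[
 \frac{x_i-1+\delta}{p_i}\le\frac{x_j+\delta}{p_j}<\frac{y_j-1+\delta'}{p_j}\le\frac{y_i+\delta'}{p_i}\le\frac{x_i-1+\delta}{p_i},
\]
a contradiction. Here the first and third inequalities hold because $S_x$ and $S_y$ are cheapest, the second because $\delta<\delta'$, and the last because $y_i+\delta'\le y_i+1\le x_i-1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix an instance $(p,H)$. Let $S_u$ be cheapest at $0$ and $S_w$ be cheapest at $1$. If $S_x$ is cheapest at some $\delta\in(0,1)$, then Lemma~\ref{lem:oneseat} gives $u_i-1\le x_i\le w_i+1$ for every $i$. In other words, $\calF\subseteq S_x\subseteq\calG$, where
\[
 \calF=\{\ell_{i,t}\mid t<u_i-1\}\qquad\text{and}\qquad\calG=\{\ell_{i,t}\mid t\le w_i\}.
\]
As $|\calF|\ge H-n$ and $|\calG|=H+n$, the family $\calG\setminus\calF$ has at most $2n$ lines. By Lemma~\ref{lem:corners}(ii) and Observation~\ref{obs:breaking}, the instance has at most $K(2n)$ interior breaking points.
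\end{proof}

\subsection{Lower Bound on the Number of Breaking Points}\label{sec:lower}

We build an instance in which all states have nearly the same population and compete for one seat each. Under magnification, the lines of these $n$ seats reproduce a prescribed family.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take a generic family of $n$ lines and a value $k$ with $K(n)$ corners. Substituting $c(\delta-\frac12)$ for $\delta$, with $c$ a large integer, moves all corners into $(0,1)$. Multiplying all lines by a common denominator, we may write them as $a_i\delta+b_i$ with integers $a_i,b_i$. For a large integer $N$, set
\[
 t_i=N-a_i,\qquad p_i=Nt_i-b_i,\qquad H=k+\sum_{i=1}^n t_i.
\]
These are positive integers, and $p_i/N^2\to1$ as $N\to\infty$.

Apply to every line of the instance $(p,H)$ the map $\ell\mapsto N^3\ell-N^2-N\delta$. It preserves the vertical order of the lines at each $\delta$, and hence the corners. Using $Nt_i-p_i=b_i$ and $N^2-p_i=Na_i+b_i$, we find that the image of $\ell_{i,t}$ is
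\begin{equation}\label{eq:zoom}
 N^3\,\frac{t+\delta}{p_i}-N^2-N\delta=\frac{N^2}{p_i}\bigg(\Big(a_i+\frac{b_i}{N}\Big)\delta+b_i+N(t-t_i)\bigg).
\end{equation}
Let $N\to\infty$. For $t=t_i$, the coefficients of \eqref{eq:zoom} converge to those of $a_i\delta+b_i$. For $t<t_i$ the expression tends to $-\infty$, and for $t>t_i$ to $+\infty$, uniformly in $t$ and in $\delta\in[0,1]$.

Thus, for large $N$ and throughout $(0,1)$, the $H$ lowest lines are the $H-k$ lines with $t<t_i$ together with the $k$ lowest of the $n$ lines with $t=t_i$. By Lemma~\ref{lem:corners}(ii), the corners of $(\calL,H)$ in $(0,1)$ are those of these $n$ lines with parameter $k$. By Lemma~\ref{lem:corners}(iii), there are at least $K(n)$ of them when $N$ is large. Observation~\ref{obs:breaking} completes the proof.
\end{proof}

\paragraph{An example.} For $k=1$, the lines $4\delta$, $1$, and $4-4\delta$ have corners $1/4$ and $3/4$. With $N=100$ we get $p=(9600,9999,10396)$ and $H=301$. The apportionment changes from $(97,100,104)$ to $(96,101,104)$ at $\delta=32/133\approx0.241$, and then to $(96,100,105)$ at $\delta=296/397\approx0.746$.

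\section{Discussion}

The two reductions give $K(n)\le\beta(n)\le K(2n)$ without any loss, and the constants in Theorem~\ref{thm:main} come only from Lemma~\ref{lem:geometry}. The construction also shows that the worst-case order is reached by instances whose population ratios are arbitrarily close to $1$ and in which each state's number of seats varies by at most one. Its house size, about $nN$, depends on the coefficients of the given lines. It therefore does not settle the question, raised by \citet{CCSTV}, of bounding the number of breaking points jointly in $n$ and $H$.

\appendix
\section{Proofs Deferred from Section~\ref{sec:main}}\label{app:geometry}

\subsection{Proof of Lemma~\ref{lem:geometry}(i)}

Let $\calA$ consist of $n$ distinct lines and let $1\le k<n$. The cheapest subfamily of size $k$ is unique at $\delta$ exactly when $v_k(\delta)<v_{k+1}(\delta)$. If it is unique at $\delta$, then it stays uniquely cheapest nearby. If it is not, then it is still unique at all other nearby points, because there are finitely many crossings. By Lemma~\ref{lem:corners}(i), $\delta$ is therefore a corner of $(\calA,k)$ if and only if $v_k(\delta)=v_{k+1}(\delta)$. For $k\in\{0,n\}$ there are no corners.

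Now, for $0\le k<n$, the $k$-level has a vertex over $\delta$ exactly when $v_{k+1}(\delta)$ equals a neighboring value, $v_k(\delta)$ or $v_{k+2}(\delta)$. This happens exactly when $\delta$ is a corner of $(\calA,k)$ or of $(\calA,k+1)$. Hence $L(n)\le2K(n)$, and choosing a generic family that attains $K(n)$ gives $K(n)\le L(n)$.\qed

\subsection{Proof of Lemma~\ref{lem:geometry}(ii)}

Take a generic family of $2n$ lines and a value $k$ with $K(2n)$ corners. Corners occur only at crossings, of which there are fewer than $2n^2$. Cutting $\RR$ at points without a crossing, we obtain $16$ open intervals with at most $\lceil n^2/8\rceil$ crossings each. It suffices to show that each such interval $I$ has at most $K(n)$ corners.

Number the positions of the lines from bottom to top. As $\delta$ traverses $I$, each crossing swaps two lines in adjacent positions. Call a line \emph{active} if it moves between positions $k$ and $k+1$ at least once in $I$, and let $s$ be the number of active lines. For $j\ge1$, an active line starting in position $k+1-j$ or $k+j$ takes part in at least $j$ crossings. The crossing counts of the active lines, in increasing order, are thus at least $1,1,2,2,3,\ldots$, and they sum to at least $\sum_{r=1}^s r/2=s(s+1)/4$. Each crossing involves two lines, so $I$ contains at least $s(s+1)/8$ crossings. If $s>n$, this is at least
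\[
 \frac{(n+1)(n+2)}{8}\ge\frac{n^2}{8}+1>\Big\lceil\frac{n^2}{8}\Big\rceil,
\]
where we used $n\ge2$. Hence $s\le n$.

Let $\calF$ consist of the inactive lines that start in the lowest $k$ positions, and let $\calG$ consist of $\calF$ and the active lines. Between crossings, the cheapest subfamily contains $\calF$ and is contained in $\calG$, and by continuity it is still cheapest at the adjacent crossings. Since $|\calG\setminus\calF|=s\le n$, Lemma~\ref{lem:corners}(ii) shows that $I$ has at most $K(n)$ corners.\qed

\end{document}
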